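\documentclass[12pt,a4paper,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\mf}{\mathfrak}
\newcommand{\cP}{\mathscr P}
\newcommand{\cO}{\mathcal O}
\newcommand{\bS}{\mathbf S}
\newcommand{\cpt}{\mathrm c}
\newcommand{\nca}{{\mathrm{nc},1}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Injectivity of the Penrose transformation]{Injectivity of the Penrose transformation on flag domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

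\begin{abstract}
The main theorem of a paper of Liu and Shen asserts that the Penrose
transformation $H^0(D',L_{\mu'})\to H^q(D,L_\mu)$ on a non-classical flag
domain of Hermitian type is injective under a condition on roots. We show
that this is false as stated. Their condition accounts for only the first of
$q$ vanishing conditions on the base cycle. We give a short proof of
injectivity under all $q$ conditions, and show that they are also necessary
when $L_{\mu'}$ comes from a line bundle on the Hermitian symmetric domain.
On compact quotients, one integration by parts proves injectivity for every
weight.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Carayol \cite{C2,C3} used a Penrose transformation to turn Picard modular
forms into cohomology classes on non-algebraic quotients of a flag domain for
$SU(2,1)$. Green, Griffiths and Kerr \cite{GGK,GGK14} developed the
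construction for $SU(2,1)$ and $Sp(4)$, and Charbord \cite{Ch} studied the
group $SU(2,2)$. The closest work to the present one is that of Liu and Shen
\cite{LS}, who defined the transformation for all groups of Hermitian type.

We recall their setting; the details are in Section \ref{Pre}. Let
$D=G_\R/T$ be a non-classical flag domain with $G_\R$ of Hermitian type.
Reversing a set $\Delta_+^\nca=\{\beta_1,\dots,\beta_q\}$ of positive
non-compact roots gives a classical flag domain $D'$, which fibers
holomorphically over $\mathbb B=G_\R/K$. For weights with
$\mu+\rho=\mu'+\rho'$ there is a Penrose transformation
\[
 \cP:\ H^0(D',L_{\mu'})\longrightarrow H^q(D,L_\mu).
\]
The main theorem of \cite{LS} (Theorem 0.2, restated as Theorem 3.5) asserts
that $\cP$ is injective provided that
\begin{equation}\tag{H}\label{H}
 \text{each $\beta\in\Delta_+^\nca$ has $(\alpha,\mu'-\beta)<0$ for some
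 $\alpha\in\Delta_+^\cpt$.}
\end{equation}
This assertion cannot be proved at its stated strength, because it is false.

\begin{theorem}[Examples \ref{ex Sp} and \ref{ex SU}]\label{intr false}
For $G_\R=Sp(6,\R)$ and for $G_\R=SU(2,2)$ there are $D$, $D'$ and $\mu'$
satisfying \eqref{H} such that
\[
 H^0(D',L_{\mu'})\neq0,\qquad H^q(D,L_\mu)=0 .
\]
For $SU(2,2)$ this happens for both choices of $D'$.
\end{theorem}

The first example is the domain of \cite[Example 6.5]{LS}, with $\mu'=0$.
There $q=4$, while the base cycle has dimension $3$, and coherent cohomology
of $D$ vanishes above that dimension.

We now state what is true. Let $Z=K/T$ be the base cycle, and let $\bS$ be the
homogeneous bundle on $Z$ with fiber $\mf p_+^1=\bigoplus_j\mf g_{-\beta_j}$.
The following theorem is our replacement for the main theorem of \cite{LS}.

\begin{theorem}[Theorem \ref{main}]\label{intr main}
The transformation $\cP$ is injective if
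\begin{equation}\tag{V}\label{V}
 H^{r-1}(Z,L_{\mu'}\otimes\wedge^r\bS)=0\qquad\text{for }1\le r\le q .
\end{equation}
\end{theorem}

Condition \eqref{H} gives the case $r=1$ of \eqref{V}. The other cases can be
checked on roots in the same way (Corollary \ref{roots}). In particular the
statement of \cite{LS} is correct when $q=1$ and when $G_\R=SU(n,1)$.

The idea of the proof is to expand a primitive of the Penrose form in Taylor
series along $Z$, in the directions of $\mathbb B$ only. The primitive then
has $q$ components, and the $q$ conditions \eqref{V} remove them one at a
time. We need no incidence variety, deformation of cycles, semicontinuity
theorem or structure constants. Both ingredients are classical. Expansion
along the base cycle goes back to Schmid \cite{Sch}, and the elimination is
the usual edge-map argument for double fibrations; see \cite{BE,HW}.

Call $\mu'$ \emph{scalar} if it is orthogonal to all compact roots. These
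weights give the line bundles pulled back from $\mathbb B$, such as the powers
of its canonical bundle. For them Theorem \ref{intr main} is the best
possible.

\begin{theorem}[Theorem \ref{sharp}]\label{intr sharp}
For scalar $\mu'$, the injectivity of $\cP$ is equivalent to \eqref{V}, and
also to
\begin{equation}\tag{G}\label{G}
 \Ad(K_\C)\,\mf p_+^2=\mf p'_+ .
\end{equation}
\end{theorem}

For other weights with $H^0(D',L_{\mu'})\ne0$, we prove that \eqref{V} is
sufficient and \eqref{G} is necessary, but we do not obtain an exact
criterion.

The applications in \cite{LS} use injectivity only on compact quotients. That
result, \cite[Theorem 0.4]{LS}, is derived there from the proof of the main
theorem, so it needs a new proof. It turns out to hold without \eqref{H}.

\begin{theorem}[Theorem \ref{compact}]\label{intr compact}
Let $\Gamma\subset G_\R$ be discrete, co-compact and neat. Then
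$\cP:H^0(\Gamma\backslash D',L_{\mu'})\to H^q(\Gamma\backslash D,L_\mu)$ is
injective for every weight $\mu'$.
\end{theorem}

Section \ref{Pre} fixes the notation and recalls the definition of $\cP$.
Theorems \ref{intr main}, \ref{intr sharp} and \ref{intr compact} are proved
in Sections \ref{Pen}, \ref{Opt} and \ref{Comp} respectively. Section
\ref{Ex} contains the counterexamples, which do not depend on these three
sections, and a family in which injectivity holds.

\section{Preliminaries}\label{Pre}

In this section we describe the Penrose transformation in terms of Lie
algebra cochains. The notation and sign conventions are those of \cite{LS}.

Let $G_\R\subset G_\C$ be a connected semisimple real form of Hermitian type,
$K$ a maximal compact subgroup, and $T\subset K$ a compact Cartan subgroup.
Let $\mf g=\mf k\oplus\mf p$ be the complexified Cartan decomposition, and let
$e_\alpha\in\mf g_\alpha$ be root vectors. We use the following notation.
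\begin{itemize}
\item $\Delta_+$ is the positive system defining $D\subset\check D$, and
 $\Delta_+^\cpt$ is its set of compact roots.
\item $\mf n_+=\bigoplus_{\alpha\in\Delta_+}\mf g_{-\alpha}$ is the
 antiholomorphic tangent space of $D$. We put $\mf k_+=\mf n_+\cap\mf k$ and
 $\mf p_+=\mf n_+\cap\mf p$.
\item $\mf p=\mf p'_-\oplus\mf p'_+$ is a splitting into conjugate, abelian,
 $K_\C$-stable subspaces, with $\mf p'_-$ the holomorphic tangent space of
 $\mathbb B$.
\item $\mf p_+^1=\mf n_+\cap\mf p'_-$ and $\mf p_+^2=\mf n_+\cap\mf p'_+$.
 The space $\mf p_+^1$ has basis $e_{-\beta_1},\dots,e_{-\beta_q}$, and its
 conjugate is $\mf p_-^1$.
\item $Z=K/T=K_\C/B_K$, where $B_K$ is the Borel subgroup with nilradical
 $\mf k_+$, and $d=\dim_\C Z$.
\end{itemize}
The antiholomorphic tangent spaces of $D$ and $D'$ are thus
\[
 \mf n_+=\mf k_+\oplus\mf p_+^1\oplus\mf p_+^2,\qquad
 \mf n'_+=\mf k_+\oplus\mf p'_+=\mf k_+\oplus\mf p_-^1\oplus\mf p_+^2 .
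\]
By their definition as intersections, $\mf p_+^1$ and $\mf p_+^2$ are abelian
and $B_K$-stable. We put $\bS=K_\C\times_{B_K}\mf p_+^1$.

Let $\rho$, $\rho'$ and $\rho_\cpt$ be the half sums of the positive roots of
$D$, $D'$ and $Z$, and let $L_\mu=G_\R\times_T\C_\mu$. The relation
$\mu+\rho=\mu'+\rho'$ means that $\mu=\mu'-\sum_j\beta_j$. Hence on $Z$ we
have $L_\mu=L_{\mu'}\otimes\det\bS$ and
\begin{equation}\label{twist}
 L_\mu\otimes\wedge^{q-r}\bS^*\cong L_{\mu'}\otimes\wedge^r\bS .
\end{equation}

For a $T$-stable subalgebra $\mf a\subset\mf n_+$ and an $(\mf a,T)$-module
$A$, write
\[
 C^\bullet(\mf a,A)_\mu=(\wedge^\bullet\mf a^*\otimes A\otimes\C_\mu)^T,
\]
with the Chevalley--Eilenberg differential. If $U$ is a finite-dimensional
$B_K$-module, then $C^\bullet(\mf k_+,C^\infty(K)\otimes U)_\mu$ is the
Dolbeault complex of $L_\mu\otimes(K_\C\times_{B_K}U)$ on $Z$.

The correspondence space of \cite{GGK,LS} has the form
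$\mathscr W=\widetilde{\mathscr W}/T_\C$. Here
$\widetilde{\mathscr W}\subset G_\C$ is open, contains $G_\R$, and is stable
under left translation by $G_\R$. Let $\mf g$ act on
$\cO(\widetilde{\mathscr W})$ by left-invariant vector fields. The relative de
Rham complex of $\pi:\mathscr W\to D$ with values in $L_\mu$ is then
\[
 \bigl(C^\bullet(\mf n_+,\cO(\widetilde{\mathscr W}))_\mu,\ d_\pi\bigr),
\]
and by \cite{EGW} its cohomology is $H^\bullet(D,L_\mu)$. Likewise, a
holomorphic section of $L_{\mu'}$ on $D'$ is a function
$F\in\cO(\widetilde{\mathscr W})$ of weight $-\mu'$ with $\mf n'_+F=0$. The
restriction $F|_{G_\R}$ is the usual lift of the section to the group, so it
determines the section.

Let $\omega^{-\beta_j}\in\mf n_+^*$ be dual to $e_{-\beta_j}$. The Penrose
transformation is defined by
\[
 \cP(F)=[F\omega],\qquad
 \omega=\omega^{-\beta_1}\wedge\dots\wedge\omega^{-\beta_q}.
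\]
The form $\omega$ is closed, because $\mf k_+$ acts nilpotently on $\mf p_+^1$
and no other bracket in $\mf n_+$ has a component in $\mf p_+^1$. Also
$d_\pi F\wedge\omega=0$, because $\mf k_+\oplus\mf p_+^2$ annihilates $F$. So
$F\omega$ is a cocycle. The map $\cP$ commutes with left translation by
$G_\R$. On a compact quotient, $\cP$ is defined by the same formula, with
$\cO(\widetilde{\mathscr W})$ replaced by its $\Gamma$-invariants.

\section{Penrose transformation on flag domains}\label{Pen}

In this section we prove the corrected injectivity theorem and translate its
hypothesis into a condition on roots.

\begin{theorem}\label{main}
If \eqref{V} holds, then $\cP:H^0(D',L_{\mu'})\to H^q(D,L_\mu)$ is injective.
\end{theorem}

\begin{proof}
Suppose that $F\omega=d_\pi\Psi$. The kernel of $\cP$ is stable under $G_\R$,
so it is enough to show that $F|_K=0$.

\smallskip
\noindent\textbf{Step 1.} For $f\in\cO(\widetilde{\mathscr W})$, let
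$\hat f\in A=C^\infty(K)[[z]]$ be the Taylor series at $z=0$ of
\[
 f(\exp(z)k),\qquad z\in\mf p'_-,\ k\in K .
\]
Let $\mf k$ act on $A$ by differentiation in $k$. Let $Y\in\mf p'_-$ act by
differentiation in $z$ in the direction $\Ad(k)Y$. Since
\[
 \exp(z)\,k\exp(tY)=\exp\bigl(z+t\Ad(k)Y\bigr)\,k,
\]
the map $f\mapsto\hat f$ is equivariant for $T$ and for the subalgebra
$\mf m=\mf k_+\oplus\mf p_+^1$ of $\mf n_+$. Restricting $\Psi$ to $\mf m$ and
taking Taylor series, we see that $\hat F\omega$ is exact in
$C^\bullet(\mf m,A)_\mu$.

As $\mf p_+^1$ is an abelian ideal of $\mf m$, this complex is the total
complex of
\[
 C^{a,b}=C^a\bigl(\mf k_+,A\otimes\wedge^b(\mf p_+^1)^*\bigr)_\mu
 =\mathcal A^{0,a}(Z,L_\mu\otimes\wedge^b\bS^*)[[z]],
\]
where $\mathcal A^{0,a}$ denotes smooth $(0,a)$-forms. The differential is
$\bar\partial+\delta$. Here $\bar\partial$ is the Dolbeault operator of $Z$,
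applied to each Taylor coefficient, and $\delta$ maps $C^{a,b}$ to
$C^{a,b+1}$. By \eqref{twist} and \eqref{V}, the operator $\bar\partial$ has
no cohomology at $C^{a,b}$ when $a+b=q-1$.

\smallskip
\noindent\textbf{Step 2.} Choose a primitive
\[
 \psi=\psi_0+\dots+\psi_m,\qquad\psi_a\in C^{a,q-1-a},
\]
of $\hat F\omega\in C^{0,q}$ with $m\ge0$ as small as possible. The component
of $(\bar\partial+\delta)\psi$ in $C^{m+1,q-1-m}$ is $\bar\partial\psi_m$, so
$\bar\partial\psi_m=0$. If $m>0$, then $\psi_m=\bar\partial\chi$ by Step 1,
and $\psi-(\bar\partial+\delta)\chi$ is a primitive with smaller $m$. Hence
$m=0$. Now $\bar\partial\psi_0=0$ forces $\psi_0=0$, again by Step 1.
Therefore $\hat F=0$, and in particular $F|_K=0$.
\end{proof}

Bott's theorem \cite{Bott} says that $H^j(Z,L_\nu)\neq0$ exactly when
$\nu+\rho_\cpt$ is orthogonal to no compact root and has negative product with
exactly $j$ roots of $\Delta_+^\cpt$. The bundle
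$L_{\mu'}\otimes\wedge^r\bS$ has a filtration with quotients
$L_{\mu'-\beta_J}$, where $J\subset\{1,\dots,q\}$, $|J|=r$ and
$\beta_J=\sum_{j\in J}\beta_j$. This gives the following criterion.

\begin{corollary}\label{roots}
Suppose that for each non-empty $J\subset\{1,\dots,q\}$ the weight
$\lambda_J=\mu'+\rho_\cpt-\beta_J$ is orthogonal to a compact root or
satisfies
\[
 \#\{\alpha\in\Delta_+^\cpt:\ (\lambda_J,\alpha)<0\}\neq|J|-1 .
\]
Then $\cP$ is injective.
\end{corollary}

For $J=\{j\}$ the condition says that $\mu'-\beta_j$ is not dominant for
$\Delta_+^\cpt$. Thus \eqref{H} is exactly the part of this hypothesis with
$|J|=1$.

\begin{corollary}\label{true cases}
If $q=1$ or $G_\R=SU(n,1)$, then \eqref{H} implies that $\cP$ is injective.
\end{corollary}

\begin{proof}
The case $q=1$ is immediate. For $SU(n,1)$, up to an automorphism of the root
system, we have
\[
 \Delta_+^\cpt=\{\epsilon_i-\epsilon_j:\ i<j\le n\},\qquad
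 \beta_j=\epsilon_j-\epsilon_{n+1}\quad(1\le j\le q<n).
\]
If $\mu'$ is not dominant for $\Delta_+^\cpt$, then $H^0(D',L_{\mu'})=0$,
since the translates of $Z$ cover $D'$. If it is dominant, \eqref{H} forces
$(\mu',\epsilon_j-\epsilon_{j+1})=0$ for all $j\le q$. Then $\lambda_J$ is
orthogonal to $\epsilon_j-\epsilon_{j+1}$ for $j=\max J$.
\end{proof}

\begin{remark}
The proof of \cite[Theorem 3.5]{LS} tries to keep only the component of $\Psi$
along $\wedge^{q-1}(\mf p_+^1)^*$. It defines a form $\Xi$ by setting the
fiber coordinate of $K_\C/T_\C\to Z$ equal to zero in each local
trivialization. These local forms need not agree on overlaps. Indeed the
fibration has no holomorphic section, since $K_\C/T_\C$ is affine. The
components $\psi_1,\dots,\psi_{q-1}$ above are the terms which that argument
loses.
\end{remark}

\section{Optimality of the conditions}\label{Opt}

In this section we show that \eqref{V} cannot be weakened for scalar weights.
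Nothing here is used in the other sections. We quote two theorems.

\begin{theorem}[Koll\'ar {\cite[Theorem 2.1]{Kol}}]\label{Kollar}
Let $\phi:M\to N$ be a surjective morphism of complex projective varieties,
with $M$ smooth. Then $R^i\phi_*\omega_M=0$ for $i>\dim M-\dim N$.
\end{theorem}

\begin{theorem}[Schmid--Wolf \cite{SW90};
Hecht--Mili\v ci\'c--Schmid--Wolf \cite{HMSW}]\label{duality}
Let $c$ be the codimension of $Z$ in $\check D$, and let
$\mathcal I=\mathcal H_Z^c(\omega_{\check D}\otimes L_{-\mu})$ be the
algebraic local cohomology sheaf. For every $j$, the $K$-finite vectors of
$H^j(D,L_\mu)$ form a Harish-Chandra module, whose $K$-finite dual is
$H^{d-j}(\check D,\mathcal I)$.
\end{theorem}

We identify $\mf p^*$ with $\mf p$ by the Killing form. The next proof uses
the standard bound on associated varieties by moment map images; compare
\cite{BB}.

\begin{proposition}\label{necessary}
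Let $\mu'$ be any weight with $H^0(D',L_{\mu'})\neq0$. If $\cP$ is injective,
then \eqref{G} holds.
\end{proposition}

\begin{proof}
The group $H^0(D',L_{\mu'})$ consists of the holomorphic sections of the
homogeneous bundle on $\mathbb B$ with fiber $E=H^0(Z,L_{\mu'})\neq0$. Its
$K$-finite vectors are the $E$-valued polynomials on $\mf p'_-$. Their
$K$-finite dual is the generalized Verma module
\[
 N=U(\mf g)\otimes_{U(\mf k\oplus\mf p'_+)}E^*,
\]
whose associated variety is $(\mf k\oplus\mf p'_+)^\perp=\mf p'_+$. If $\cP$
is injective, Theorem \ref{duality} makes $N$ a quotient of
$H=H^{d-q}(\check D,\mathcal I)$.

Filter $\mathcal I$ by the subsheaves annihilated by powers of the ideal of
$Z$. Then $\gr\mathcal I$ corresponds to a line bundle on the conormal bundle
$K_\C\times_{B_K}\mf p_+$ of $Z$, and $\Sym\mf p$ acts through the proper map
$[k,\eta]\mapsto\Ad(k)\eta$. So $H^{d-q}(\check D,\gr\mathcal I)$ is a finitely
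generated $\Sym\mf p$-module supported in $\Ad(K_\C)\mf p_+$. The same holds
for its subquotient $\gr H$. Hence $\mf p'_+\subset\Ad(K_\C)\mf p_+$. Since
$\mf p'_+$ is $K_\C$-stable and $\mf p_+\cap\mf p'_+=\mf p_+^2$, this is
\eqref{G}.
\end{proof}

\begin{theorem}\label{sharp}
For scalar $\mu'$, the following are equivalent: condition \eqref{V}, the
injectivity of $\cP$, and condition \eqref{G}.
\end{theorem}

\begin{proof}
Here $L_{\mu'}|_Z$ is trivial and
$H^0(D',L_{\mu'})\cong\cO(\mathbb B)\ne0$. By Theorem \ref{main} and
Proposition \ref{necessary}, it remains to show that \eqref{G} implies
$H^{r-1}(Z,\wedge^r\bS)=0$ for $1\le r\le q$. We use Kempf's method of
collapsing a bundle \cite{Kempf}.

The space $\mf p'_+$ is dual to $\mf p'_-$, and the annihilator of $\mf p_+^1$
in it is $\mf p_+^2$. Therefore
\[
 M=K_\C\times_{B_K}\mf p_+^2\ \subset\ Z\times\mf p'_+
\]
is the zero scheme of the regular section $(x,\xi)\mapsto\xi|_{\bS_x}$ of
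$\bS^*$. By \eqref{G}, the projection $\phi:M\to\mf p'_+$ is surjective, of
relative dimension $d-q$. Applying Theorem \ref{Kollar} to the projective
completions of $M$ and $\mf p'_+$ gives $R^i\phi_*\omega_M=0$ for $i>d-q$.
Hence the derived fiber $R\phi_*\omega_M\otimes^{\mathbf L}\C_0$ at $\xi=0$
has no cohomology in degree $d-q+1$.

By adjunction, $\omega_M$ has a Koszul resolution on $Z\times\mf p'_+$ with
$\omega_Z\otimes\wedge^r\bS^*$ in degree $r-q$, for $0\le r\le q$. Its
differentials vanish at $\xi=0$. Base change therefore gives
\[
 0=H^{d-q+1}\bigl(R\phi_*\omega_M\otimes^{\mathbf L}\C_0\bigr)
 =\bigoplus_{r=0}^qH^{d+1-r}(Z,\omega_Z\otimes\wedge^r\bS^*).
\]
By Serre duality, the $r$-th summand is dual to $H^{r-1}(Z,\wedge^r\bS)$.
\end{proof}

\begin{remark}
For non-scalar weights \eqref{V} need not be necessary. Carayol's injectivity
range for $SU(2,1)$, recalled in \cite[\S1]{C3}, contains weights for which it
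fails.
\end{remark}

\section{Penrose transformation on compact quotients}\label{Comp}

In this section we prove \cite[Theorem 0.4]{LS} with its hypothesis removed.
Let $\Gamma\subset G_\R$ be discrete, co-compact and neat, and put
$X=\Gamma\backslash D$ and $X'=\Gamma\backslash D'$. The proof is an instance
of the familiar fact that harmonic forms are orthogonal to exact ones. The
form $\omega$ is a harmonic cochain of the kind used by Kostant \cite{Kos} and
by Griffiths and Schmid \cite{GS}.

\begin{theorem}\label{compact}
For every weight $\mu'$, the map $\cP:H^0(X',L_{\mu'})\to H^q(X,L_\mu)$ is
injective.
\end{theorem}

\begin{proof}
Suppose that $F\omega=d_\pi\Psi$, with $F$ and $\Psi$ invariant under
$\Gamma$. Evaluate both sides on $(e_{-\beta_1},\dots,e_{-\beta_q})$. These
vector fields commute, so
\[
 F=\sum_je_{-\beta_j}f_j,\qquad
 f_j=(-1)^{j-1}\Psi(e_{-\beta_1},\dots,\widehat{e_{-\beta_j}},\dots,
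 e_{-\beta_q}).
\]
Restrict this identity to the compact manifold $\Gamma\backslash G_\R$ and
integrate by parts against the invariant measure:
\[
 \|F\|^2=\sum_j\langle e_{-\beta_j}f_j,\,F\rangle
 =-\sum_j\langle f_j,\ \overline{e_{-\beta_j}}\,F\rangle=0 .
\]
The last equality holds because
$\overline{e_{-\beta_j}}\in\mf p_-^1\subset\mf n'_+$ annihilates $F$. Hence
$F=0$.
\end{proof}

\begin{remark}
The isomorphism theorem \cite[Theorem 0.5]{LS} combines injectivity with a
dimension count, based on a theorem of Williams, that does not involve
\eqref{H}. So \eqref{H} can be deleted from that theorem as well, and Theorem
\ref{intr false} does not affect the applications to automorphic forms in
\cite{LS}.
\end{remark}

\section{Examples}\label{Ex}

In this section we prove Theorem \ref{intr false}, and then apply Corollary
\ref{roots} to a family of unitary groups. The counterexamples rest on the
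following vanishing theorem.

\begin{theorem}[Schmid--Wolf \cite{SW84}]\label{SW}
Let $G_\R/V$ be an open orbit in a complex flag manifold, with $V\subset K$.
Then $H^j(G_\R/V,\mathcal F)=0$ for every coherent analytic sheaf $\mathcal F$
and every $j>\dim_\C K/V$.
\end{theorem}

\begin{example}[$Sp(6,\R)$]\label{ex Sp}
Here $K=U(3)$. Let $\Delta_+$ consist of the roots that are positive on
$(3,-2,1)$, and let $\mf p'_+$ have the roots $\epsilon_i+\epsilon_j$,
$i\le j$. Then
\begin{align*}
 \Delta_+^\cpt&=\{\epsilon_1-\epsilon_2,\ \epsilon_1-\epsilon_3,\
 \epsilon_3-\epsilon_2\},\\
 \Delta_+^\nca&=\{2\epsilon_1,\ \epsilon_1+\epsilon_2,\
 \epsilon_1+\epsilon_3,\ 2\epsilon_3\},
\end{align*}
and the remaining positive roots are $-2\epsilon_2$ and
$-\epsilon_2-\epsilon_3$. These are the data of \cite[Example 6.5]{LS}.

Take $\mu'=0$. The four roots of $\Delta_+^\nca$, in the order listed, have
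positive product with
\[
 \epsilon_1-\epsilon_2,\qquad\epsilon_1-\epsilon_3,\qquad
 \epsilon_1-\epsilon_2,\qquad\epsilon_3-\epsilon_2 .
\]
So \eqref{H} holds. The group $H^0(D',L_0)$ contains the constants. But $q=4$
and $\dim_\C K/T=3$, so $H^q(D,L_\mu)=0$ by Theorem \ref{SW}.
\end{example}

The next example shows that neither choosing the other complex structure on
$\mathbb B$, nor assuming $q\le d$, nor taking a high power of the canonical
bundle repairs the statement.

\begin{example}[$SU(2,2)$]\label{ex SU}
Use the Hermitian form $\operatorname{diag}(1,-1,-1,1)$ and
$\Delta_+=\{\epsilon_i-\epsilon_j:\ i<j\}$. Then
$\Delta_+^\cpt=\{\epsilon_1-\epsilon_4,\ \epsilon_2-\epsilon_3\}$. The two
choices of $D'$ give
\[
 \Delta_+^\nca=\{\epsilon_1-\epsilon_2,\ \epsilon_1-\epsilon_3\}
 \quad\text{or}\quad
 \Delta_+^\nca=\{\epsilon_2-\epsilon_4,\ \epsilon_3-\epsilon_4\}.
\]
In both cases $D$ is non-classical and $q=d=2$.

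Let $\mu'$ be any scalar weight, so that
$H^0(D',L_{\mu'})\cong\cO(\mathbb B)\ne0$. All four roots above have positive
product with $\epsilon_1-\epsilon_4$, so \eqref{H} holds.

The root $\epsilon_2-\epsilon_3$ is compact and simple. It defines a
holomorphic $\mathbb P^1$-bundle
\[
 D\longrightarrow D_0=G_\R/V,\qquad V=S(U(1)\times U(2)\times U(1)).
\]
The weight $\mu=\mu'-\beta_1-\beta_2$ is orthogonal to
$\epsilon_2-\epsilon_3$, so $L_\mu$ is the pull-back of a line bundle $L$ on
$D_0$. Since $K/V\cong\mathbb P^1$, Theorem \ref{SW} gives
\[
 H^2(D,L_\mu)=H^2(D_0,L)=0 .
\]
In this example \eqref{V} fails at $r=2$. Indeed
$Z=\mathbb P^1\times\mathbb P^1$, and $\wedge^2\bS=\cO(-2,0)$ has non-zero
$H^1$.
\end{example}

\begin{example}[$SU(s+1,s)$]
Let $a_1,\dots,a_{s+1}$ and $b_1,\dots,b_s$ be the coordinates of the two
unitary factors of $K$. Define $\Delta_+$ by the ordering
\[
 a_1>b_1>a_2>\dots>b_s>a_{s+1},
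\]
and take $\Delta_+^\nca=\{a_i-b_j:\ i\le j\}$. The other choice of $D'$ is
symmetric to this one.

Let $\mu'$ be scalar and $J$ non-empty. Let $n_i$ be the number of roots
indexed by $J$ that involve $a_i$, so that $0\le n_i\le s+1-i$. Up to a common
constant, the $a$-coordinates of $\lambda_J$ are the numbers $s+1-i-n_i$.
These are $s+1$ non-negative integers with sum less than $0+1+\dots+s$, so two
of them are equal. Thus $\lambda_J$ is orthogonal to a compact root. By
Corollary \ref{roots}, $\cP$ is injective on this domain for every scalar
weight.
\end{example}

\end{document}
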